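\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Co}{Corollary}[section]
\newtheorem{Lma}{Lemma}[section]
\renewcommand{\theTh}{\Roman{section}.\arabic{Th}}
\renewcommand{\theProp}{\Roman{section}.\arabic{Prop}}
\renewcommand{\theCo}{\Roman{section}.\arabic{Co}}
\renewcommand{\theLma}{\Roman{section}.\arabic{Lma}}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bp}{\vec{\Phi}}
\newcommand{\bn}{\vec{n}}
\newcommand{\bH}{\vec{H}}
\newcommand{\bc}{\vec{c}_0}
\newcommand{\pro}{\pi_{\vec{n}}}
\newcommand{\zb}{\bar{z}}
\newcommand{\ez}{\vec{e}_z}
\newcommand{\ezb}{\vec{e}_{\bar z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
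\newcommand{\pf}[1][Proof]{\noindent\textbf{#1.} }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Convergent Expansions and Classification of\\ Willmore Branch Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} {\it We study a Willmore surface in $\R^{m\ge3}$ with square-integrable second fundamental form near a point-singularity of order $\theta$ and second residue $a$. We prove that, in a conformal coordinate $z$, its Gauss map is a real-analytic function of $z$, $z^\theta/\zb^{\,a}$ and $z^\theta\log|z|$. The immersion and the mean curvature have convergent expansions of the same kind. This yields bounds on all derivatives of the Gauss map, and its exact H\"older class. Logarithms occur if and only if a certain Laurent polynomial, which refines the first residue, is non-zero. Finally, we parametrize all such singularities by free holomorphic data.}

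\medskip
\noindent{\it Math. Class.} 53A30, 53C43, 58E20, 35C20, 35J48.

\section{Overview}

A Willmore surface is an immersion $\bp$ into $\R^m$, $m\ge3$, which is critical for the energy
\[
\int|\bH|^2\,d\mathrm{vol}_g\,,
\]
where $\bH$ is the mean curvature vector. Limits of such surfaces, and blow-ups of the Willmore flow, may have isolated singular points. This paper describes these points completely.

Their analysis began with Kuwert and Sch\"atzle \cite{KS1,KS2} in codimension one, and with Rivi\`ere \cite{Ri} for unit density in any codimension. Bernard and Rivi\`ere \cite{BR1} then treated every order $\theta$ and every codimension. Their main theorem says that the Gauss map satisfies $\nabla^2\bn\in L^{2,\infty}$ and $|\nabla\bn|\lesssim|z|^{-\epsilon}$, and that $\nabla\bn$ is bounded if $\theta\ge2$. The published version \cite{BR2} (see also \cite{Be}) introduces a second residue $a$. It shows that $\nabla^{\theta-a}\bn\in BMO$, expands $\bp$ up to an error $O(|z|^{2\theta-a+1-\epsilon})$, and proves that $\bp$ is smooth when both residues vanish. Michelat and Rivi\`ere \cite{MR1,MR2} obtained finitely many further terms, partly by computer. Li and Yin \cite{LY} gave another approach to the decay estimates. To our knowledge, all earlier expansions at a general singularity stop at a finite order.

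\medskip
We keep the hypotheses of \cite{BR1}. A {\it branched Willmore disk} is a map $\bp\in C^0\cap W^{1,2}(D^2,\R^m)$ which is a smooth conformal Willmore immersion of $D^2\setminus\{0\}$, and whose Gauss map $\bn$ lies in $W^{1,2}(D^2)$. Only its germ at the origin matters. We write $z=x_1+ix_2$, extend the scalar product bilinearly, and denote by $\pro$ the normal projection. We split $\R^m=\R^2\oplus\R^{m-2}$ and set $\ez=\frac12(\vec e_1-i\vec e_2)$ and $\ezb=\frac12(\vec e_1+i\vec e_2)$.

The only analytic input we need is contained in \cite[Theorem I.1, Proposition I.1 and Section 2.1]{BR1}. There is an integer $\theta\ge1$, the {\it order}, such that after a similarity of $\R^m$ one has $\bp(0)=0$ and, for all $\epsilon>0$,
\be\label{input}
\bp_z=\theta z^{\theta-1}\ez+O(|z|^{\theta-\epsilon}),\qquad
|\nabla\bn|+|z|^{\theta-1}|\bH|+|z|^{\theta}|\nabla\bH|=O(|z|^{-\epsilon}).
\ee
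We then call $\bp$ {\it normalized}. The {\it first residue} of \cite{BR1}, in complex form (cf.\ \cite{MR1}), is
\be\label{res}
\bc=-4\,\Im\oint_{|z|=r}\vec V\,dz,\qquad
\vec V=\pro\bH_z+\ip{\bH}{\bH_0}\bp_{\zb},\qquad \bH_0=\frac{\pro\bp_{zz}}{|\bp_z|^2}.
\ee
The {\it second residue} is the least integer $a\ge0$ such that $|\bH|+|z||\nabla\bH|=O(|z|^{-a-\epsilon})$ for all $\epsilon>0$. By (\ref{input}), $a\le\theta-1$.

\medskip
Our main result says that three explicit functions carry the whole singularity.

\begin{Th}\label{T1}
Let $\bp$ be a normalized branched Willmore disk in $\R^m$, of order $\theta$ and second residue $a$. Put
\[
\xi(z)=\Big(z\,,\ \frac{z^\theta}{\zb^{\,a}}\,,\ z^\theta\log|z|\Big)\in\C^3.
\]
There are real-analytic maps $f_1,\dots,f_4$, defined near $0\in\C^3$, such that near the origin
\be\label{exp}
\bn=f_1(\xi),\qquad \bp=\Re\big(z^\theta f_2(\xi)\big),\qquad
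\bH=\Re\big(z^{-a}f_3(\xi)\big)+f_4(\xi)\log|z|.
\ee
Moreover $f_2(0)=2\ez$, and $f_3(0)\ne0$ if $a\ge1$.
\end{Th}

In particular, the immersion is the sum of an absolutely convergent series
\be\label{series}
\bp=\sum_{j,k\in\mathbb Z,\ l\ge0}\vec C_{jkl}\,z^j\zb^k\log^l|z|.
\ee
Here $j+k\ge\theta$, and each value of $j+k$ carries finitely many terms. The coefficients are unique, since the functions $z^j\zb^k\log^l|z|$ are linearly independent.

The regularity of the Gauss map can now be read off.

\begin{Co}\label{C1}
Let $\bp$ be as in Theorem \ref{T1}. The following holds near the origin.
\begin{itemize}
\item[(i)] If $a\ge1$, then $|\nabla^k\bn|\le C_k(1+|z|^{\theta-a-k})$ for all $k\ge1$. The Gauss map is $C^{\theta-a-1,1}$ and is not $C^{\theta-a}$.
\item[(ii)] If $a=0$ and $\bc\ne0$, then $|\nabla^\theta\bn|\le C\,|\log|z||$, and $|\nabla^k\bn|\le C_k(1+|z|^{\theta-k})$ for $k\neq\theta$. The Gauss map is $C^{\theta-1,\alpha}$ for all $\alpha<1$ and is not $C^{\theta-1,1}$.
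\item[(iii)] If $a=0$ and $\bc=0$, then $\bp$, $\bn$ and $\bH$ are real-analytic across the origin.
\end{itemize}
\end{Co}

We next determine when the logarithm is really present. A Willmore surface carries a family of flat connections $d+\alpha_\zeta$, $\zeta\in\C^*$, recalled in Section \ref{S1}. We will see that their holonomy around the singularity is conjugate to a special conformal transformation, with parameter $2\pi iN(\zeta)\in\C^m$. We call $N$ the {\it spectral residue}.

\begin{Th}\label{T2}
The spectral residue is a Laurent polynomial satisfying
\[
N(\zeta)=\sum_{|k|\le a+1}N_k\,\zeta^k,\qquad N_{-k}=-\overline{N_k},\qquad N(1)=0,\qquad N'(1)=\frac{\bc}{4\pi}.
\]
The series (\ref{series}) is free of logarithms if and only if $N\equiv0$, that is, if and only if the holonomy is trivial for every $\zeta$. In that case one can take $f_4=0$ and $f_1,f_2,f_3$ independent of the third variable. If $a=0$, then $N=\frac{\bc}{8\pi}(\zeta-\zeta^{-1})$.
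\end{Th}

The third result lists all the singularities that exist.

\begin{Th}\label{T3}
The construction of Section \ref{S6} is a bijection from the germs of normalized branched Willmore disks of order $\theta$ in $\R^m$ onto the quadruples $(w,\vec p,\vec h,\vec\gamma)$, where
\begin{itemize}
\item $w=z^\theta+O(z^{\theta+1})$ and $\vec p$ are holomorphic germs, with values in $\C$ and $\C^{m-2}$;
\item $\vec h$ is a meromorphic germ with values in $\C^{m-2}$, with a pole of order at most $\theta-1$ and a real constant term;
\item $\vec\gamma\in\R^{m-2}$.
\end{itemize}
The second residue is the order of the pole of $\vec h$. The surface is recovered from the data through the ordinary differential equation (\ref{ode}) and the factorization (\ref{MG}).
\end{Th}

This produces examples showing that the first residue alone does not control the logarithms.

\begin{Prop}\label{P1}
There is a branched Willmore disk in $\R^3$ with $\theta=2$, $a=1$ and $\bc=0$, whose series (\ref{series}) contains logarithms and whose Bryant quartic differential has a double pole at the origin.
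\end{Prop}

So the bound of Lamm and Nguyen \cite{LN} on the order of this pole is attained, even when $\bc=0$. The pole is excluded in \cite{MR1,Ma} under stronger hypotheses. Our example is local, and we make no claim about closed surfaces.

\medskip
The proofs use the loop group method of Dorfmeister, Pedit and Wu \cite{DPW}. It was developed for Willmore surfaces by H\'elein \cite{He} and, through the conformal Gauss map, by Dorfmeister and Wang \cite{DW1,DW2}. The null plane $W$ below and the recovery of the surface from it go back to these works. Potentials with a regular singular point were used for constant mean curvature ends in \cite{KRS}, and translational holonomy appears for Willmore tori in \cite{LPP}. The new point here is that the method still works at a singularity of finite energy, where the conformal Gauss map is unbounded. In suitably weighted norms, all the loops to be factorized are close to the identity.

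\section{Proof of Theorems}

\subsection{Fundamental Results and Reformulation}\label{S1}

We fix $\theta\ge1$ and $a\in\{0,\dots,\theta-1\}$, and consider normalized disks of order $\theta$ with second residue {\it at most} $a$. The domain is shrunk whenever needed.

\medskip
\noindent{\it The Lorentz model.} Let $\R^{m+1,1}=\R e_0\oplus\R^m\oplus\R e_\infty$, where $e_0,e_\infty$ are null, orthogonal to $\R^m$, and $\ip{e_0}{e_\infty}=-1$. The words orthogonal and skew, and the adjoint $x^*$, refer to the complex bilinear extension of this product. We set $(x\wedge y)u=\ip yu x-\ip xu y$ and, for $v\in\C^m$,
\[
k_v=e_0\wedge v,\qquad K_v=\exp k_v,\qquad T_v=\exp(e_\infty\wedge v).
\]
The $K_v$ are the special conformal transformations, and they commute with each other. The $T_v$ are the translations.

Let $\delta_s$ multiply $e_0$, $\R^m$, $e_\infty$ by $s^{-1}$, $1$, $s$ respectively. An endomorphism $x$ has {\it weight} $j$ if $\delta_sx\delta_s^{-1}=s^jx$. Every endomorphism is a sum of components $x_{(j)}$ of weights $-2\le j\le2$. Skew endomorphisms only have weights $-1,0,1$, and those of weight $-1$ are the $k_v$. Let $S_0=\R e_0\oplus\R^2\oplus\R e_\infty$, and let $\rho$ equal $I$ on $S_0$ and $-I$ on $\R^{m-2}$.

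Lift $\bp$ to $X=T_{\bp}e_0=e_0+\bp+\frac12|\bp|^2e_\infty$. The {\it conformal Gauss map} is the Lorentzian 4-space
\[
S=\mathrm{span}\{X,X_{x_1},X_{x_2},\Delta X\}.
\]
Its complexification contains the null plane $W=\mathrm{span}_\C\{X,X_{\zb}\}$. Let $R$ equal $I$ on $S$ and $-I$ on $S^\perp$, and let the 1-form $\Omega$ be the part of $d$ that exchanges $S$ and $S^\perp$. In Appendix \ref{A1} we check that
\be\label{R}
R=T_{\bp}K_{\bH}(I-2\pro)K_{-\bH}T_{-\bp},
\ee
\be\label{W}
\Omega(\partial_z)S^\perp\subset W,\qquad \pi_S\,\partial_{\zb}W\subset W,\qquad \Omega(\partial_z)_{(-1)}=k_{\vec V}.
\ee

A {\it frame} is a real orthogonal $F(z)$ with $FS_0=S$. Write $F^{-1}dF=\alpha_0+\alpha_1$, where $\alpha_0$ commutes and $\alpha_1$ anticommutes with $\rho$. Then $\Omega=F\alpha_1F^{-1}$. Denoting the $(1,0)$ and $(0,1)$ parts by $'$ and $''$, we set
\be\label{alpha}
\alpha_\zeta=\zeta^{-1}\alpha_1'+\alpha_0+\zeta\,\alpha_1''.
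\ee
We use the following classical theorem \cite{Br,Ej,DPW,DW1}: {\it a conformal immersion is Willmore if and only if $S$ is harmonic, if and only if $d\alpha_\zeta+\alpha_\zeta\wedge\alpha_\zeta=0$ for all $\zeta$.}

\medskip
\noindent{\it Loops.} A {\it loop} is a series $x(\zeta)=\sum x_k\zeta^k$, $|\zeta|=1$, of complex endomorphisms with
\[
\|x\|:=\sum|x_k|<\infty\qquad\text{and}\qquad x(-\zeta)=\rho\,x(\zeta)\rho.
\]
A {\it vector loop} is an absolutely convergent $\C^m$-valued series with $v(-\zeta)=\rho\,v(\zeta)$. Thus its $\C^2$-component $v^\top$ is even and its $\C^{m-2}$-component $v^\perp$ is odd. A loop is {\it negative}, {\it nonnegative} or {\it positive} according to the powers of $\zeta$ it contains, and $[x]_-$ is its negative part. We write $x^\dagger$ for the pointwise conjugate, and call $x$ {\it real} if $x^\dagger=x$.

\medskip
\noindent{\it Weighted norms.} For $0<r\le1$, put
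\[
\|x\|_r=\sum_{j=-2}^2r^{-\mu_j}\|x_{(j)}\|,\qquad
\mu_j=\begin{cases}j\theta,&j\ge0,\\ j(a+\frac12),&j<0.\end{cases}
\]
Since $a+\frac12<\theta$, we have $\mu_{i+j}\le\mu_i+\mu_j$, so these norms are submultiplicative. A loop or an endomorphism depending on $z$ is {\it small} if $\|x(z)\|_{|z|}=O(|z|^{1/4})$. Smallness is preserved by sums, products, $\dagger$, $*$, and convergent power series without constant term. We record three simple facts.

\begin{itemize}
\item[(S1)] A constant is small if and only if it has only negative weights. Hence, if $C$ is a constant orthogonal loop and $C-I$ is small, then $C=K_v$ for a vector loop $v$ (take the logarithm).
\item[(S2)] A holomorphic $x$ on a punctured disk is small if and only if $x_{(-2)},\dots,x_{(2)}$ are respectively
\[
O(z^{-2a}),\quad O(z^{-a}),\quad O(z),\quad O(z^{\theta+1}),\quad O(z^{2\theta+1}).
\]
In that case $z\,\partial_zx$ is small too.
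\item[(S3)] If $x$ is small, then $\tilde x:=\delta_{z^\theta}^{-1}x\,\delta_{z^\theta}$ tends to $0$ as $z\to0$.
\end{itemize}
The {\it degree} of a monomial $z^ix$, with $x$ of weight $j$, is $i-j\theta$. This is its order of vanishing after the conjugation in (S3). All monomials of a small holomorphic map have degree at least $1$. We denote by $\Pi$ the projection onto the monomials with $i=0$ and $j=-1$. They have degree $\theta$.

\subsection{Extended frames at the singularity}

An {\it extended frame} of $\bp$ is a smooth map $\cF$, from the universal cover of a punctured disk to the real orthogonal loops, such that:
\begin{itemize}
\item $F=\cF|_{\zeta=1}$ is a single-valued frame, and $\cF^{-1}d\cF=\alpha_\zeta$;
\item $\cF-I$ is small on every sector of finite aperture.
\end{itemize}

\begin{Lma}\label{frames}
Extended frames exist. If $\cF$ is one, so is $K_c\cF$ for every real vector loop $c$ with $c(1)=0$. Every extended frame has the form $K_c\cF\kappa$ with such a $c$ and with $\kappa(z)$ independent of $\zeta$. There is a vector loop $N$, independent of $\cF$, such that
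\be\label{mono}
\cF(e^{2\pi i}z)=K_{2\pi iN}\,\cF(z),\qquad N^\dagger=-N,\qquad N(1)=0.
\ee
\end{Lma}

\pf Write $\bp=\bp^0+\vec\Psi$ with $\bp^0=2\Re(z^\theta\ez)$. By (\ref{input}) and the definition of $a$, the three maps $e_\infty\wedge\vec\Psi$, $k_{\bH}$ and $\pro-\pi_{\bn(0)}$ are small, and so are their images under $|z|\nabla$. The map $T_{\bp^0}$ commutes with $\rho$. Both $T_{\pm\bp^0}$ and $|z|\nabla T_{\pm\bp^0}$ are bounded in $\|\cdot\|_{|z|}$. By (\ref{R}), $R-\rho$ and $|z|\nabla R$ are therefore small.

Define $F=(R\rho)^{1/2}$ by the binomial series. It is real and orthogonal, and $\rho F\rho=F^{-1}$. So $F\rho F^{-1}=F^2\rho=R$, and $F$ is a frame. Moreover $F-I$ and $|z|\alpha_\zeta$ are small.

We first solve $d\cF=\cF\alpha_\zeta$ on a segment $(0,r_0]$, by Levinson's method \cite{Le}. For $x=\cF-I$, consider
\[
x_{(j)}(r)=\int_{r_j}^r\big((I+x)\,\alpha_\zeta(\partial_r)\big)_{(j)}\,ds,\qquad
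r_j=\begin{cases}0,&j\ge0,\\ r_0,&j<0.\end{cases}
\]
The exponent $\mu_j+\frac14$ is at least $\frac14$ for $j\ge0$, and at most $-\frac14$ for $j<0$. Hence the right-hand side acts on the space with norm $\sup_r r^{-1/4}\|x(r)\|_r$, and its linear part has norm $O(r_0^{1/4})$. For small $r_0$ there is a unique solution, and it is real. By flatness it extends to the universal cover. Gronwall's lemma on circles shows that $\cF-I$ is small on sectors.

Since $\alpha_\zeta$ is skew, $C=\cF\cF^*$ is constant, and it is unipotent by (S1). Replacing $\cF$ by $C^{-1/2}\cF$ makes it orthogonal. By (S1) again, $\cF|_{\zeta=1}=K_vF$ for some $v\in\R^m$. We multiply $\cF$ on the left by $K_{-c}$, with $c=v^\top+\frac12(\zeta+\zeta^{-1})v^\perp$, and obtain an extended frame.

If $\cF_1$ is another one, then $\kappa=F^{-1}F_1$ commutes with $\rho$, and $\cF\kappa$ has the same Maurer--Cartan form as $\cF_1$. So they differ by a constant left factor. By (S1) this factor is $K_c$, with $c$ real and $c(1)=0$. The same argument applied to $\cF(e^{2\pi i}z)$ gives (\ref{mono}). The loop $N$ does not depend on $\cF$ because the $K_v$ commute. \eop

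\subsection{The holomorphic factor}

For $w\in\C$, consider the null plane
\[
W_w=T_{w\ez}\,\mathrm{span}\{e_0,\ezb\}=\mathrm{span}\big\{e_0+w\ez\,,\ \ezb+\tfrac w2e_\infty\big\}\subset S_0\otimes\C.
\]
The null planes of $S_0\otimes\C$ form two disjoint projective lines, and $w$ is an affine coordinate on one of them. Note that $\delta_sW_w=W_{sw}$.

We call a triple $(U,N,w)$ {\it admissible} if the following conditions hold.
\begin{itemize}
\item $N$ is a vector loop with $N^\dagger=-N$ and $N(1)=0$, and $w=z^\theta+O(z^{\theta+1})$ is holomorphic.
\item $U$ is a holomorphic map from a punctured disk to the orthogonal loops, and $U-I$ is small.
\item The loop
\be\label{eta}
\eta=U^{-1}U_z+z^{-1}U^{-1}k_NU
\ee
has no power of $\zeta$ below $\zeta^{-1}$, and its coefficient of $\zeta^{-1}$ is
\be\label{pq}
\eta_{-1}=(e_0+w\ez)\wedge\vec q+\big(\ezb+\tfrac w2e_\infty\big)\wedge\vec p
\ee
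for some $\C^{m-2}$-valued functions $\vec p,\vec q$.
\end{itemize}
Then $z\eta$ is small. By (S2), $\vec p$ is holomorphic at the origin and $\vec q$ has a pole of order at most $a+1$. Also $\eta_{-1}W_w=0$ and $\eta_{-1}^3=0$.

\begin{Prop}\label{factor}
Every extended frame can be written uniquely as
\be\label{UB}
\cF=K_{N\log z}\,U\,B,
\ee
with $U^{\pm1}-I$ negative and $B^{\pm1}$ nonnegative. Let $b=B|_{\zeta=0}$. Then $bF^{-1}W=W_{w(z)}$ for a function $w$, and $(U,N,w)$ is admissible.
\end{Prop}

\pf The map $K_{-N\log z}\cF$ is single-valued, and its difference with $I$ is small. Lemma \ref{birk}, in the norm $\|\cdot\|_{|z|}$, gives (\ref{UB}) with $U,B$ smooth and orthogonal, and with $U-I$, $B-I$ small. Differentiating,
\be\label{gauge}
\alpha_\zeta=B^{-1}\big(\eta\,dz+U^{-1}U_{\zb}\,d\zb\big)B+B^{-1}dB.
\ee
As $\alpha_\zeta(\partial_{\zb})$ is nonnegative, $U^{-1}U_{\zb}$ is nonnegative. It is also negative, so $U$ is holomorphic. It then follows from (\ref{gauge}) that $\eta$ has no power below $\zeta^{-1}$, and that
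\be\label{b}
\eta_{-1}=b\,\alpha_1(\partial_z)\,b^{-1},\qquad b_{\zb}=b\,\alpha_0(\partial_{\zb}).
\ee

If $s$ takes values in $S_0\otimes\C$, the second identity gives $\partial_{\zb}(bs)=bF^{-1}\pi_S\partial_{\zb}(Fs)$. By (\ref{W}), the null plane $bF^{-1}W$ thus depends holomorphically on $z$. By (\ref{input}),
\[
\delta_{z^\theta}^{-1}W=T_{\bp/z^\theta}\,\mathrm{span}\{e_0,\bp_{\zb}\}\longrightarrow W_1\qquad\text{as }z\to0,
\]
because $\bp/z^\theta=\ez+(\zb/z)^\theta\ezb+o(1)$ and translations along $\ezb$ preserve $W_1$. By (S3), $\delta_{z^\theta}^{-1}bF^{-1}W$ has the same limit. So $bF^{-1}W=W_w$, with $w$ holomorphic and $w/z^\theta\to1$.

Finally, $\eta_{-1}$ is skew and anticommutes with $\rho$. It maps $\C^{m-2}$ into $W_w$ by (\ref{W}) and (\ref{b}). This is (\ref{pq}). \eop

\subsection{Convergence of the expansions}

Given an admissible triple, put $L=\log|z|^2$. Using Lemma \ref{birk}, define
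\be\label{MG}
M=(U^\dagger)^{-1}K_{LN}\,U=M_-M_0M_+,\qquad G=\big(UM_+^{-1}\big)\big|_{\zeta=1}.
\ee

\begin{Prop}\label{build}
Let $(U,N,w)$ be admissible. The plane $GW_w$ contains exactly one real line. It is spanned by $T_{\bp}e_0$, where $\bp$ is a normalized branched Willmore disk of order $\theta$ and second residue at most $a$. This disk satisfies (\ref{exp}) with $f_2(0)=2\ez$. It has an extended frame $K_{N\log z}UB$ with $B^{\pm1}$ nonnegative, and $W=GW_w=Fb^{-1}W_w$, where $b=B|_{\zeta=0}$.
\end{Prop}

\pf {\it Step 1: the frame.} The loop $M$ is orthogonal, $M-I$ is small, and $M^\dagger=M^{-1}$. By uniqueness of the factorization, $M_-=(M_+^\dagger)^{-1}$ and $\overline{M_0}=M_0^{-1}$. Put $b=M_0^{-1/2}$ and $B=M_+^{-1}b$. Then $B^\dagger B^{-1}=M$, which says exactly that $\cF:=K_{N\log z}UB$ is real.

By (\ref{gauge}), the form $\cF^{-1}d\cF$ has no power below $\zeta^{-1}$, and its $\zeta^{-1}$ term is of type $(1,0)$. Being real, it has the form (\ref{alpha}), and (\ref{b}) holds. Since $N(1)=0$, the map $F=\cF|_{\zeta=1}=Gb$ is single-valued. Thus $S:=FS_0=GS_0$ is harmonic. By (\ref{b}), the null plane $W:=GW_w$ satisfies
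\be\label{W2}
\Omega(\partial_z)W=0,\qquad \pi_S\,\partial_{\zb}W\subset W.
\ee
The space $W\cap\overline W$ is real and null, so its dimension is at most one. It is not zero, for otherwise $W$ would define an orthogonal complex structure on the Lorentzian space $S$. Hence $W$ contains exactly one real line.

\smallskip
{\it Step 2: algebraic formulas.} Suppose that, at some point, $(G,w)$ is close to $(I,0)$. Take the basis $G(e_0+w\ez)$, $G(\ezb+\frac w2e_\infty)$ of $W$. Divide the first vector by its $e_0$-component, and use it to remove the $e_0$-component of the second. This gives a basis
\[
e_0+\vec y+(\cdots)e_\infty,\qquad \vec\tau+(\cdots)e_\infty,
\]
where $\vec y\approx0$ and $\vec\tau\approx\ezb$ are holomorphic functions of $(G,w)$. The real line is spanned by $T_{\bp}e_0$, where $\bp$ is the real point of $\vec y+\C\vec\tau$. Since $\ip{\vec\tau}{\vec\tau}=0$, this point is
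\be\label{Phi}
\bp=\vec y-\frac{\ip{\vec y-\overline{\vec y}}{\overline{\vec\tau}}}{\ip{\vec\tau}{\overline{\vec\tau}}}\,\vec\tau .
\ee
We also define, for the moment only formally,
\be\label{nH}
\bn=\star\,\frac{i\,\vec\tau\wedge\overline{\vec\tau}}{\ip{\vec\tau}{\overline{\vec\tau}}},\qquad
\bH=\tfrac12\,\pi_{\R^m}\big(T_{-\bp}\,G\rho G^{-1}e_\infty\big).
\ee
These three expressions are holomorphic functions of $(G,\overline G,w,\overline w)$, viewed as independent variables near $(I,I,0,0)$. If we conjugate $G,\overline G$ by $\delta_s$ and multiply $w,\overline w$ by $s$, then $(\bp,\bn,\bH)$ becomes $(s\bp,\bn,\bH/s)$. Hence the formulas also make sense, and (\ref{Phi}) still gives the real line, whenever $(G,w)$ can be brought close to $(I,0)$ by such a dilation with $s>0$.

\smallskip
{\it Step 3: separating the variables.} Put
\[
\bt(z)=\big(z,\zb\,;\ z^\theta,\zb^{\,\theta}\,;\ z^{-a},\zb^{\,-a},L\big),
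\]
and let $s\in\C^*$ act on $\C^7$ by $s\cdot\bt=(t_1,t_2;\,st_3,st_4;\,t_5/s,t_6/s,t_7/s)$. By (S2), at $\bt=\bt(z)$ we have
\[
U=I+\sum_{j=0}^2t_3^{\,j}\,t_1\,U_j(t_1)+\sum_{j=1}^2t_5^{\,j}\,U_{-j}(t_1),\qquad w=t_3\,w_0(t_1),
\]
where $w_0$ and the $U_j$ are holomorphic near $0$ and $U_j$ has weight $j$. Likewise $U^\dagger$ and $\overline w$ are holomorphic in $(t_2,t_4,t_6)$, and $K_{LN}=K_{t_7N}$.

We now let $\bt$ vary freely. Then $M$ is a holomorphic function of $\bt$ near $0\in\C^7$, with
\[
M(0)=I,\qquad M(s\cdot\bt)=\delta_sM(\bt)\delta_s^{-1}.
\]
By Lemma \ref{birk}, the same is true of $M_\pm$, of $G=(UM_+^{-1})|_{\zeta=1}$ and of $\overline G=(U^\dagger M_-)|_{\zeta=1}$. Formulas (\ref{Phi}) and (\ref{nH}) therefore define holomorphic functions $\hat\Phi,\hat n,\hat H$ near $0\in\C^7$. They are homogeneous under the action, of weights $1,0,-1$ respectively.

The point $\bt(z)$ is not close to $0$. However, $s\cdot\bt(z)\to0$ for $s=|z|^{1/2-\theta}$, because $a\le\theta-1$. By uniqueness of the factorization,
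\[
G(s\cdot\bt(z))=\delta_sG(z)\delta_s^{-1},
\]
and similarly for $\overline G$. So Step 2 applies. By homogeneity, $\bp$, $\bn$ and $\bH$ are the sums of the Taylor series of $\hat\Phi$, $\hat n$ and $\hat H$ evaluated at $\bt(z)$, and these sums converge absolutely.

A monomial of weight $0$ is a product of $t_1$, $t_2$ and of the six quantities $t_it_j$ with $i\in\{3,4\}$ and $j\in\{5,6,7\}$. A monomial of weight $1$ has one extra factor $t_3$ or $t_4$. A monomial of weight $-1$ has one extra factor $t_5$, $t_6$ or $t_7$. Fix one such decomposition for each monomial. By Cauchy's estimates, the resulting power series in eight variables converge near the origin. At $\bt(z)$ these variables are
\[
z,\qquad z^{\theta-a},\qquad z^\theta/\zb^{\,a},\qquad 2z^\theta\log|z|,
\]
and their conjugates. Taking real parts gives (\ref{exp}).

On $\{t_1=t_2=t_5=t_6=t_7=0\}$ we have $G=\overline G=I$ and $\hat\Phi=t_3\ez+t_4\ezb$. So $f_2(0)=2\ez$.

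\smallskip
{\it Step 4: conclusion.} Both $\xi$ and $|z|\nabla\xi$ are $O(|z|^{1-\epsilon})$. Hence $\bp_z=\theta z^{\theta-1}\ez+O(|z|^{\theta-\epsilon})$, and $\bp$ is an immersion of a punctured disk.

Let $X=T_{\bp}e_0\in W\cap\overline W$. By (\ref{W2}) and its conjugate, $X_{\zb}=\pi_SX_{\zb}\in W$, and then $X_{z\zb}\in S\otimes\C$. As $W$ is null, $\bp$ is conformal. Its conformal Gauss map is $S$, so it is Willmore.

Since $X_{\zb}$ has no $e_0$-component, $\bp_{\zb}$ is parallel to $\vec\tau$. So $\bn$ in (\ref{nH}) is the Gauss map. By (\ref{R}),
\[
T_{-\bp}Re_\infty=K_{2\bH}e_\infty
\]
for the true mean curvature vector. As $R=G\rho G^{-1}$, this vector is the one in (\ref{nH}). Finally, (\ref{exp}) shows that $\bn\in W^{1,2}$ and that the second residue is at most $a$. \eop

\pf[Proof of Theorem \ref{T1}] Let $a$ be the second residue, and take the triple of Proposition \ref{factor}. Since $\cF$ is real, (\ref{UB}) gives $M=B^\dagger B^{-1}$. Hence $M_+^{-1}=Bb^{-1}$, $G=Fb^{-1}$ and $GW_w=W$. The disk given by Proposition \ref{build} is therefore $\bp$ itself, and (\ref{exp}) follows.

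If $a\ge1$ and $f_3(0)=0$, then (\ref{exp}) gives $|\bH|+|z||\nabla\bH|=O(|z|^{1-a-\epsilon})$. This contradicts the minimality of $a$. \eop

\subsection{When the logarithms vanish}

\pf[Proof of Theorem \ref{T2}] {\it Degree of $N$.} Rewrite (\ref{eta}) as
\be\label{rec}
zU_z+k_NU=U\,z\eta .
\ee
Call a monomial $z^i\zeta^kx$, with $x$ of weight $j$, {\it tame} if $i+k\ge j(a+1)$. Products of tame monomials are tame. Every monomial of $z\eta$ is tame: it has $k\ge-1$, and $i\ge-a,\,1,\,\theta+1$ for $j=-1,0,1$ respectively.

In degrees strictly between $0$ and $\theta$, the operator $z\partial_z$ is invertible and $k_NU$ has no terms. By induction, (\ref{rec}) shows that the terms of $U$ of degree less than $\theta$ are tame. Applying $\Pi$ to (\ref{rec}) then shows that $k_N=\Pi(Uz\eta)$ is tame. So $N$ has no power below $\zeta^{-a-1}$. Since $N^\dagger=-N$, it has none above $\zeta^{a+1}$.

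\smallskip
{\it Value of $N'(1)$.} The holonomy of $\alpha_\zeta$ along a circle based at $z$ is $\cF(z)^{-1}K_{2\pi iN}\cF(z)$. We differentiate it at $\zeta=1$, where $N$ vanishes. Variation of constants gives
\[
2\pi i\,k_{N'(1)}=\oint F(\alpha_1''-\alpha_1')F^{-1}=\oint(\Omega''-\Omega').
\]
By (\ref{W}) and (\ref{res}), the components of weight $-1$ give
\[
2\pi iN'(1)=-2i\,\Im\oint\vec V\,dz=\tfrac i2\,\bc .
\]

If $a=0$, then $N=N_1\zeta+N_0-\overline{N_1}\zeta^{-1}$ with $N_1\in\C^{m-2}$ and $N_0\in\C^2$. The condition $N(1)=0$ forces $N_0=0$ and $N_1$ real, whence $N_1=\bc/8\pi$.

\smallskip
{\it If $N\equiv0$,} then nothing in Step 3 above depends on $t_7$. This removes all logarithms from (\ref{exp}).

\smallskip
{\it Conversely,} suppose that (\ref{series}) has no logarithms. The triple $(K_NU,N,w)$ is admissible, with the same $\eta$. Its loop $M$ is obtained from the original one by replacing $L$ with $L+2$, and $K_N=I$ at $\zeta=1$. So its disk is given by the series (\ref{series}) with $\log|z|$ replaced by $\log|z|+1$. It is thus $\bp$ again.

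We now have two extended frames of $\bp$, namely $K_{N\log z}UB$ and $K_{N\log z}K_NUB_1$. By Lemma \ref{frames},
\[
U^{-1}K_vU=B\kappa B_1^{-1},\qquad v=N-c,
\]
with $c$ real and $c(1)=0$. The right-hand side is nonnegative. The left-hand side is unipotent, so its logarithm
\[
Y=U^{-1}k_vU
\]
is nonnegative too. By (S3), $z^{-\theta}\tilde Y=\tilde U^{-1}k_v\tilde U\to k_v$ as $z\to0$. Hence $v$ is nonnegative. Note also that
\be\label{v}
v(1)=0,\qquad 2N=v-v^\dagger.
\ee

Assume $v\not\equiv0$. The loop $Y$ is skew, has rank at most two, and satisfies $Y_z=[Y,\eta]$. These properties extend analytically to $0<|\zeta|<1$. The parallel transport of $\partial_z+\eta$ along the circle through $z$ is $\cT=U^{-1}K_{-2\pi iN}U$ when $|\zeta|=1$, and it too extends holomorphically to $0<|\zeta|<1$.

Let $E$ be the endomorphism of weight $-2$ with $Ee_\infty=e_0$. Then $k_Nk_v=\ip NvE$ and $k_N^2k_v=0$, so
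\[
(\cT-I)\,Y=-2\pi i\,\ip Nv\,U^{-1}EU .
\]
By Lemma \ref{rank2}, the left-hand side has no power below $\zeta^{-1}$, for all but countably many values of $|z|$. Since $\tilde U^{-1}E\tilde U\to E$, the function $\ip Nv$ has no power below $\zeta^{-1}$ either. It is even in $\zeta$, so it is nonnegative. By (\ref{v}),
\[
|v|^2=\ip v{v^\dagger}=\ip vv-2\ip Nv
\]
then contains no negative power of $\zeta$. Being real on the unit circle, it is constant, and it vanishes at $\zeta=1$. So $v\equiv0$ after all, and $N\equiv0$ by (\ref{v}). \eop

\pf[Proof of Corollary \ref{C1}] Part (iii) follows from Theorems \ref{T1} and \ref{T2}, since then $N\equiv0$ and the first two components of $\xi$ are $z$ and $z^\theta$.

By the chain rule, $|\nabla^k\bn|$ is bounded by a finite sum of products $\prod_i|\nabla^{k_i}\xi|$ with $k_i\ge1$ and $\sum k_i=k$. If $a\ge1$, then $|\nabla^j\xi|\lesssim1+|z|^{\theta-a-j}$. If $a=0$, then $|\nabla^j\xi|\lesssim1+|z|^{\theta-j}$ for $j\ne\theta$, and $|\nabla^\theta\xi|\lesssim|\log|z||$. This gives the stated bounds and the stated regularity.

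For sharpness, let $\vec\sigma$ be the Hermitian projection of $\ez$ onto $\C\bp_z$. It is a smooth function of $\bn$. Differentiating $\pro\bp_z=0$ and using $\bp_{z\zb}=|\bp_z|^2\bH$, we find
\be\label{sharp}
(\partial_{\zb}\pro)\,\vec\sigma=-\ip{\ez}{\bp_{\zb}}\bH=-\tfrac\theta2\,\zb^{\,\theta-1}(1+o(1))\,\bH .
\ee
Suppose that $a\ge1$ and $\bn\in C^{\theta-a}$. Taylor's formula for the left-hand side would force $\zb^{\,\theta-1}\Re(f_3(0)z^{-a})$ to be a polynomial. This is false, since $f_3(0)\neq0$.

If $a=0$, then $\bH=f_4(0)\log|z|+O(1)$. So $f_4(0)$ is normal at the origin, and $\vec V=f_4(0)/2z+o(|z|^{-1})$. Hence $\bc=-4\pi f_4(0)$. If $\bn\in C^{\theta-1,1}$, the left-hand side of (\ref{sharp}) is a polynomial plus $O(|z|^{\theta-1})$. This is impossible when $\bc\ne0$. \eop

\subsection{Classification of the germs}\label{S6}

\pf[Proof of Theorem \ref{T3}] We first take $a=\theta-1$, which covers all disks of order $\theta$.

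\smallskip
{\it From a germ to its data.} Let $(U,N,w)$ be the triple attached to an extended frame $\cF$ by Proposition \ref{factor}. The loop $u=\log U$ is skew, negative and small.

Replacing $\cF$ by $\cF\kappa$ does not change the triple. Replacing $\cF$ by $K_c\cF$ replaces $U$ by the negative factor of $K_cU$. Modulo terms of degree greater than $\theta$,
\[
K_cU\equiv\big(U+k_{[c]_-}\big)\big(I+k_{c-[c]_-}\big).
\]
We conjugate as in (S3) and use that the factors in Lemma \ref{birk} are Lipschitz functions of the loop. This shows that $\Pi u$ increases by $k_{[c]_-}$.

A real vector loop with $c(1)=0$ is determined by $[c]_-$, and the only constraint on $[c]_-$ is $\Re\,[c]_-^\perp(1)=0$. So exactly one choice of $c$ achieves
\be\label{norm}
\Pi u=\zeta^{-1}k_{\vec h_0}\qquad\text{for some }\vec h_0\in\R^{m-2}.
\ee
By Lemma \ref{frames}, the resulting triple depends only on the germ of $\bp$. With $\vec p,\vec q$ as in (\ref{pq}), write
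\be\label{q}
\vec q=\vec h_z+\frac{\vec\gamma+i\vec\beta}{z},\qquad\vec\gamma,\vec\beta\in\R^{m-2},
\ee
where $\vec h$ is meromorphic with constant term $\vec h_0$. This defines the data $(w,\vec p,\vec h,\vec\gamma)$.

Put $N_-=[N]_-$. The triple satisfies
\be\label{ode}
e^{-u}z\partial_ze^{u}+\big[e^{-u}k_Ne^{u}\big]_-=\zeta^{-1}z\,\eta_{-1},\qquad
N=N_--N_-^\dagger-2i\,\Im N_-^\top(1),
\ee
together with the closing condition
\be\label{close}
\Im N_-^\perp(1)=0 .
\ee
Indeed, the first equation is the negative part of (\ref{eta}). The second one and (\ref{close}) are together equivalent to $N^\dagger=-N$ and $N(1)=0$.

\smallskip
{\it From the data to a germ.} Let arbitrary data and an arbitrary $\vec\beta$ be given. Define $\eta_{-1}$ by (\ref{pq}) and (\ref{q}). We solve (\ref{norm}) and (\ref{ode}) for the unknown $y=zu_z+k_{N_-}$.

Consider the Laurent series $\sum y_{ij}z^i$, where $y_{ij}$ is a skew loop of weight $j$, and $i\ge-a,\,1,\,\theta+1$ for $j=-1,0,1$ respectively. Those for which $\sum\|y_{ij}\|\,r^{i-j\theta}$ is finite form a Banach Lie algebra. From $y$ we recover
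\[
k_{N_-}=\Pi y,\qquad u=\zeta^{-1}k_{\vec h_0}+\sum_{i\ne0}\frac{y_{ij}}{i}\,z^i,
\]
and then $N$ from the second equation in (\ref{ode}). The maps $y\mapsto u$ and $y\mapsto k_N$ are real-affine, with Lipschitz constants independent of $r$. The first equation in (\ref{ode}) becomes
\be\label{fix}
y=\zeta^{-1}z\,\eta_{-1}-\sum_{n\ge1}\Big[\frac{(-\mathrm{ad}\,u)^n}{(n+1)!}(y-\Pi y)+\frac{(-\mathrm{ad}\,u)^n}{n!}\,k_N\Big]_-.
\ee
Both $z\eta_{-1}$ and $k_{\vec h_0}$ have norm $O(r)$, and the sum is at least quadratic in $(y,k_{\vec h_0})$. For small $r$, the right-hand side is thus a contraction of a ball of radius $O(r)$. This gives a solution, and it is negative.

The terms of degree $d$ in the sum involve only terms of $y$ and $u$ of degree less than $d$. So the solution is unique, even as a formal series. Moreover, $\vec\gamma+i\vec\beta$ enters $z\eta_{-1}$ only in degrees at least $\theta$. Therefore
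\[
N_-=\zeta^{-1}(\vec\gamma+i\vec\beta)+(\text{a loop independent of }\vec\gamma,\vec\beta),
\]
and exactly one $\vec\beta$ satisfies (\ref{close}). For this $\vec\beta$, the triple $(e^u,N,w)$ is admissible.

Proposition \ref{build} now provides a disk with extended frame $K_{N\log z}e^uB$. By the uniqueness in Proposition \ref{factor}, its data are the given ones. This proves surjectivity. Injectivity holds because the data determine the triple, and the triple determines $\bp$ through (\ref{MG}).

\smallskip
{\it The second residue.} Let $a\le\theta-1$ be arbitrary. What is small for $a$ is small for $\theta-1$. If the second residue is at most $a$, we may thus compute the data with this value of $a$. Then $\vec q$ has a pole of order at most $a+1$, and $\vec h$ has a pole of order at most $a$. Conversely, if $\vec h$ has a pole of order at most $a$, we may solve (\ref{fix}) with this value of $a$. Proposition \ref{build} then bounds the second residue by $a$. \eop

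\pf[Proof of Proposition \ref{P1}] Take $m=3$, $\theta=2$, and the data
\[
w=z^2,\qquad \vec p=-\vec e_3,\qquad \vec h=-\vec e_3/z,\qquad\vec\gamma=0 .
\]
The second residue is $1$. Put $A=(\ez-\ezb)\wedge\vec e_3=-i\,\vec e_2\wedge\vec e_3$. The terms of degree one of $z\eta$ and of $U$ are respectively
\[
\zeta^{-1}\Big(z^{-1}k_{\vec e_3}+zA-\tfrac{z^3}2\,e_\infty\wedge\vec e_3\Big)\qquad\text{and}\qquad
\zeta^{-1}\Big(-z^{-1}k_{\vec e_3}+zA-\tfrac{z^3}6\,e_\infty\wedge\vec e_3\Big).
\]
Applying $\Pi$ to (\ref{rec}) gives $k_{N_-}=i\zeta^{-1}k_{\vec\beta}+\zeta^{-2}[A,k_{\vec e_3}]$, that is,
\[
N_-=i\zeta^{-1}\vec\beta-i\zeta^{-2}\vec e_2 .
\]
By (\ref{close}), $\vec\beta=0$, and then
\[
N=-i\,(\zeta-\zeta^{-1})^2\,\vec e_2 .
\]
Thus $N'(1)=0$ and $N\not\equiv0$. By Theorem \ref{T2}, $\bc=0$ and logarithms occur.

Bryant's differential \cite{Br} is $\ip{\sigma_{zz}}{\sigma_{zz}}\,dz^4$, where $\sigma=F\vec e_3$ spans $S^\perp$. It is holomorphic away from the origin. Write $\vec p=p\,\vec e_3$ and $\vec q=q\,\vec e_3$. By (\ref{b}),
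\[
\sigma_z=G\psi,\qquad \psi=\eta_{-1}\vec e_3=q\,(e_0+w\ez)+p\,\big(\ezb+\tfrac w2e_\infty\big).
\]
Since $zM_z$ is small, so is $zG^{-1}G_z$, by Lemma \ref{birk}. The vectors $\delta_{z^2}^{-1}\psi$ and $z\,\delta_{z^2}^{-1}\psi_z$ are bounded. By (S3),
\[
\ip{\sigma_{zz}}{\sigma_{zz}}=\ip{\psi_z}{\psi_z}+o(|z|^{-2}).
\]
Finally, $\ip{\psi_z}{\psi_z}=w_z(p_zq-p\,q_z)=-4/z^2$. \eop

\appendix
\renewcommand{\theLma}{A.\arabic{Lma}}
\section{Appendix}

\subsection{On the Conformal Gauss Map}\label{A1}

We prove (\ref{R}) and (\ref{W}). Since $T_{\bp}^{-1}\partial_zT_{\bp}=e_\infty\wedge\bp_z$, we have
\[
X_z=T_{\bp}\bp_z,\qquad X_{z\zb}=|\bp_z|^2\,T_{\bp}(\bH+e_\infty).
\]
For a normal field $\vec\nu$, the vector
\[
\hat\nu=T_{\bp}K_{\bH}\vec\nu=T_{\bp}\big(\vec\nu+\ip{\bH}{\vec\nu}e_0\big)
\]
is therefore orthogonal to $S$. These vectors fill $S^\perp$, which gives (\ref{R}).

From $\vec\nu_z=\pro\vec\nu_z-\ip{\vec\nu}{\bH}\bp_z-\ip{\vec\nu}{\bH_0}\bp_{\zb}$ we get
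\[
\partial_z\hat\nu=\widehat{\pro\vec\nu_z}+T_{\bp}\big(\ip{\bH_z}{\vec\nu}\,e_0-\ip{\bH_0}{\vec\nu}\,\bp_{\zb}\big).
\]
The last term lies in $W$. As $\Omega$ is skew,
\[
\Omega(\partial_z)=T_{\bp}K_{\bH}\big(e_0\wedge\pro\bH_z-\bp_{\zb}\wedge\bH_0\big)K_{-\bH}T_{-\bp}.
\]
The map $K_{\bH}$ fixes $e_0$ and $\bp_{\zb}$, and sends $\bH_0$ to $\bH_0+\ip{\bH}{\bH_0}e_0$. Conjugation by $T_{\bp}$ only adds terms of higher weight. So the component of weight $-1$ is $k_{\vec V}$.

Lastly, differentiating $\ip X{X_{\zb}}=0=\ip{X_{\zb}}{X_{\zb}}$ shows that $X_{\zb\zb}$ is orthogonal to $W$. Since $W$ is its own orthogonal space in $S\otimes\C$, we obtain $\pi_SX_{\zb\zb}\in W$.

\subsection{Two results on loops}

The first result is the standard Birkhoff factorization near the identity. We include the proof because the constants must not depend on $r$.

\begin{Lma}\label{birk}
Use any one of the norms $\|\cdot\|$ or $\|\cdot\|_r$. A loop with $\|M-I\|<1/10$ can be written $M=M_-M_0M_+$, where $M_-^{\pm1}-I$ is negative, $M_0$ is constant and invertible, and $M_+^{\pm1}-I$ is positive. Such a factorization is unique. The factors are holomorphic and Lipschitz functions of $M$, with universal constants, and they equal $I$ when $M=I$. They are orthogonal if $M$ is.
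\end{Lma}

\pf The projections onto negative, constant and positive loops have norm at most one. So the equation
\[
x+[x(M-I)]_-=-[M-I]_-
\]
is solved by a Neumann series, and $x$ is negative. The loop $(I+x)M$ is then nonnegative and close to $I$. Let $M_0$ be its constant term, and put $M_-=(I+x)^{-1}$ and $M_+=M_0^{-1}(I+x)M$.

Given a second factorization, $(M_-')^{-1}M_-$ is nonnegative and differs from $I$ by a negative loop, so it equals $I$. This gives uniqueness. Applying uniqueness to $M=(M^*)^{-1}$ gives the last assertion. \eop

\begin{Lma}\label{rank2}
Let $\eta(z,\zeta)$ and $Y(z,\zeta)$ be holomorphic for $z$ in a punctured disk and $0<|\zeta|<1$, and let both satisfy $x(z,-\zeta)=\rho\,x(z,\zeta)\rho$. Suppose that $\eta$ has at most a simple pole at $\zeta=0$, with nilpotent residue $\eta_{-1}$. Suppose that $Y\not\equiv0$ is holomorphic at $\zeta=0$, skew, of rank at most two, and that $Y_z=[Y,\eta]$. Let $\cT$ be the parallel transport of $\partial_z+\eta$ along the circle through $z$. Then, for all but countably many values of $|z|$, the map $\cT Y$ has at most a simple pole at $\zeta=0$.
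\end{Lma}

\pf Write $Y=\zeta^e\,(Y_e+O(\zeta))$ with $Y_e\not\equiv0$. Since $Y_e$ is skew, two of its columns in the basis $e_0,\vec e_1,\dots,\vec e_m,e_\infty$ are independent outside a discrete set of values of $z$. Take a circle avoiding this set, and let $\phi_1,\phi_2$ be the corresponding columns of $\zeta^{-e}Y$.

For small $\zeta$ they are independent, and each column of $Y$ is a combination of them with holomorphic coefficients. They also satisfy $\phi_i(-\zeta)=\varepsilon_i\,\rho\,\phi_i(\zeta)$ with $\varepsilon_i=\pm1$.

The identity $Y_z+\eta Y=Y\eta$ shows that $\partial_z+\eta$ preserves the image of $Y$. So
\[
(\partial_z+\eta)\phi_j=\sum_i\omega_{ij}\,\phi_i,\qquad \omega_{ij}(-\zeta)=\varepsilon_i\varepsilon_j\,\omega_{ij}(\zeta).
\]
The matrix $\omega$ has at most a simple pole at $\zeta=0$. Its residue is a restriction of $\eta_{-1}$, and is thus nilpotent. Entries that are even in $\zeta$ have no pole. If $\varepsilon_1=\varepsilon_2$, then $\omega$ is holomorphic at $\zeta=0$, and so is the transport.

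Otherwise, only $\omega_{12}$ and $\omega_{21}$ can have a pole, and the product of their residues is zero. By analyticity in $z$, one of the residues vanishes identically, say that of $\omega_{21}$. Since $\omega_{21}$ is odd, it is $O(\zeta)$. In the basis $(\phi_1,\zeta\phi_2)$, the connection and its transport are then holomorphic at $\zeta=0$. In the basis $(\phi_1,\phi_2)$, the transport has at most a simple pole. \eop

\begin{thebibliography}{DPW}
\bibitem[Be]{Be} Bernard, Y. ``Analysis of constrained Willmore surfaces.'' arXiv:1211.4455.
\bibitem[BR1]{BR1} Bernard, Y.; Rivi\`ere, T. ``Asymptotic analysis of branched Willmore surfaces.'' arXiv:1106.4642 (2011).
\bibitem[BR2]{BR2} Bernard, Y.; Rivi\`ere, T. ``Singularity removability at branch points for Willmore surfaces.'' Pacific J. Math. 265 (2013), 257--311.
\bibitem[Br]{Br} Bryant, R. ``A duality theorem for Willmore surfaces.'' J. Diff. Geom. 20 (1984), 23--53.
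\bibitem[DPW]{DPW} Dorfmeister, J.; Pedit, F.; Wu, H. ``Weierstrass type representation of harmonic maps into symmetric spaces.'' Comm. Anal. Geom. 6 (1998), 633--668.
\bibitem[DW1]{DW1} Dorfmeister, J.; Wang, P. ``Weierstrass--Kenmotsu representation of Willmore surfaces in spheres.'' arXiv:1901.08395.
\bibitem[DW2]{DW2} Dorfmeister, J.; Wang, P. ``Willmore surfaces in spheres: the DPW approach via the conformal Gauss map.'' arXiv:1903.00883.
\bibitem[Ej]{Ej} Ejiri, N. ``Willmore surfaces with a duality in $S^N(1)$.'' Proc. London Math. Soc. 57 (1988), 383--416.
\bibitem[He]{He} H\'elein, F. ``Willmore immersions and loop groups.'' J. Diff. Geom. 50 (1998), 331--385.
\bibitem[KRS]{KRS} Kilian, M.; Rossman, W.; Schmitt, N. ``Delaunay ends of constant mean curvature surfaces.'' Compos. Math. 144 (2008), 186--220.
\bibitem[KS1]{KS1} Kuwert, E.; Sch\"atzle, R. ``Removability of point singularities of Willmore surfaces.'' Ann. Math. 160 (2004), 315--357.
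\bibitem[KS2]{KS2} Kuwert, E.; Sch\"atzle, R. ``Branch points of Willmore surfaces.'' Duke Math. J. 138 (2007), 179--201.
\bibitem[LN]{LN} Lamm, T.; Nguyen, H. T. ``Branched Willmore spheres.'' arXiv:1112.2877.
\bibitem[LPP]{LPP} Leschke, K.; Pedit, F.; Pinkall, U. ``Willmore tori in the 4-sphere with nontrivial normal bundle.'' arXiv:math/0312421.
\bibitem[Le]{Le} Levinson, N. ``The asymptotic nature of solutions of linear systems of differential equations.'' Duke Math. J. 15 (1948), 111--126.
\bibitem[LY]{LY} Li, Y.; Yin, H. ``3-circle theorem for Willmore surface I.'' J. Lond. Math. Soc. 111 (2025), e70165.
\bibitem[Ma]{Ma} Martino, D. ``Classification of branched Willmore spheres.'' arXiv:2306.07965.
\bibitem[MR1]{MR1} Michelat, A.; Rivi\`ere, T. ``The classification of branched Willmore spheres in the 3-sphere and the 4-sphere.'' arXiv:1706.01405.
\bibitem[MR2]{MR2} Michelat, A.; Rivi\`ere, T. ``Computer-assisted proof of the main theorem of `The classification of branched Willmore spheres in the 3-sphere and the 4-sphere'.'' arXiv:1711.10441.
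\bibitem[Ri]{Ri} Rivi\`ere, T. ``Analysis aspects of Willmore surfaces.'' Invent. Math. 174 (2008), 1--45.
\end{thebibliography}

\end{document}
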